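# A short proof of discrete Fenchel duality for integrally convex and separable convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murota and Tamura proved a Fenchel-type min-max formula, with integral primal and dual solutions, for an integer-valued integrally convex function and an integer-valued separable concave function. Their proof combines continuous Fenchel duality, a separation theorem, and a detailed Fourier–Motzkin elimination. We give a short proof of the full theorem directly from the definitions. The main step shows that a smallest box of candidate dual vectors is a single point.

## 1. The theorem

For $w\in\mathbb R^n$ let $N(w)=\{z\in\mathbb Z^n : |z_j-w_j|<1 \text{ for all } j\}$. The *local convex extension* of $f:\mathbb Z^n\to\mathbb Z\cup\{+\infty\}$ is

$$
\tilde f(w)=\min\Big\{\sum_{z\in N(w)}\lambda_z f(z)\ :\ \lambda_z\ge 0,\ \sum_{z\in N(w)}\lambda_z=1,\ \sum_{z\in N(w)}\lambda_z z=w\Big\},
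$$

where $0\cdot\infty=0$. Note that $\tilde f=f$ on $\mathbb Z^n$. Following Favati and Tardella [1], $f$ is *integrally convex* if $\tilde f$ is convex on $\mathbb R^n$.

We write $\operatorname{dom}$ for the set on which a function is finite. A function $\Psi:\mathbb Z^n\to\mathbb Z\cup\{-\infty\}$ is *separable concave* if $\Psi(x)=\sum_i\psi_i(x_i)$, where each $\psi_i:\mathbb Z\to\mathbb Z\cup\{-\infty\}$ has an interval of integers as its domain and satisfies $\psi_i(t-1)+\psi_i(t+1)\le 2\psi_i(t)$. The conjugates are defined for $p\in\mathbb Z^n$ by

$$
f^\bullet(p)=\sup_{x\in\mathbb Z^n}\{\langle p,x\rangle-f(x)\},\qquad
\Psi^\circ(p)=\inf_{x\in\mathbb Z^n}\{\langle p,x\rangle-\Psi(x)\}.
$$

**Theorem** (Murota–Tamura [4, Theorem 1.1]). *Let $f:\mathbb Z^n\to\mathbb Z\cup\{+\infty\}$ be integrally convex and let $\Psi:\mathbb Z^n\to\mathbb Z\cup\{-\infty\}$ be separable concave, both with nonempty domain. Put*

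$$
m=\inf_{x\in\mathbb Z^n}\{f(x)-\Psi(x)\},\qquad
M=\sup_{p\in\mathbb Z^n}\{\Psi^\circ(p)-f^\bullet(p)\}.
$$

*If $m$ or $M$ is finite, then $m=M$ and both are attained.*

### Previous work

Two special cases were proved earlier. Murota and Tamura [3] showed, by Fourier–Motzkin elimination, that $f$ has integral subgradients and that $f^{\bullet\bullet}=f$. Frank and Murota [2] used total dual integrality to treat the case where $f$ is the indicator function of the integer points of an integral box-TDI polyhedron.

The only proof of the full theorem that I know of is the one in [4]. The later survey [5] also bases this theory on Fourier–Motzkin elimination. The proof in [4] has three parts.

1. It passes to convex envelopes and obtains a real dual optimum from continuous Fenchel duality (§3.3.2).
2. It obtains an integral dual optimum by describing the successive projections of the intersection of a subdifferential with a box. This is an induction along a Fourier–Motzkin elimination, with a redundancy analysis of the generated inequalities (§§4.3–4.4).
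3. When only $M$ is assumed finite, it separates the convex hulls of the two domains by a hyperplane with an integral normal (§3.3.4).

### What is new

The contribution is the proof in Section 2. One extremal argument, Lemma 2, replaces parts 1 and 2. It finds an integral dual optimum directly, with no real dual optimum and no elimination of variables. Part 3 is replaced by a second application of the case of finite $m$. The proof quotes no result from linear programming, convex analysis or discrete convex analysis.

Several ingredients have precedents.

- Lemma 1 is a variant of the local optimality criterion of [1] and is related to [4, Proposition 2.1].
- Integral convexity is applied at the midpoint of two $\{0,\pm1\}$-vectors with opposite $i$-th coordinates, as in the redundancy arguments of [3, 4].
- For indicator functions of box-TDI sets, the statement of Lemma 2 is a criterion of Frank and Murota [2, §2.2].
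- The extremal choice is modelled on the proof of the Hahn–Banach theorem in which a minimal sublinear functional is shown to be linear (see, for example, [6]).

## 2. The proof

Let $Q=\{-1,0,1\}^n$. In both lemmas, $f:\mathbb Z^n\to\mathbb Z\cup\{+\infty\}$ is integrally convex and $f(0)=0$.

**Lemma 1.** *Let $\sigma:\mathbb R^n\to\mathbb R$ be linear on each closed orthant. If $\sigma\le f$ on $Q$, then $\sigma\le\tilde f$ on $\mathbb R^n$.*

*Proof.* First let $w\in[-1,1]^n$. Then $N(w)\subseteq Q$, and $N(w)$ lies in one closed orthant. So every convex combination $w=\sum_{z\in N(w)}\lambda_z z$ satisfies $\sigma(w)=\sum\lambda_z\sigma(z)\le\sum\lambda_z f(z)$. Hence $\sigma(w)\le\tilde f(w)$.

For general $w$, choose $0<\varepsilon<1$ with $\varepsilon w\in[-1,1]^n$. Since $\tilde f$ is convex and $\tilde f(0)=0$, we have $\varepsilon\sigma(w)=\sigma(\varepsilon w)\le\tilde f(\varepsilon w)\le\varepsilon\tilde f(w)$. ∎

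A *box* is a product of $n$ nonempty, possibly unbounded, intervals of integers. Call a box $B$ *good* if

$$
\text{for every } x\in Q \text{ there is } p\in B \text{ with } \langle p,x\rangle\le f(x).
$$

Here $p$ may depend on $x$. The next lemma says that it need not.

**Lemma 2.** *Every good box contains a point $p$ with $\langle p,x\rangle\le f(x)$ for all $x\in\mathbb Z^n$.*

*Proof.* Since $Q$ is finite, the given box contains a finite good box. Choose one with the fewest points, say $C=\{p\in\mathbb Z^n: a\le p\le b\}$ with $a,b\in\mathbb Z^n$. Put

$$
\sigma(w)=\min_{p\in C}\langle p,w\rangle=\sum_{j=1}^n\min(a_jw_j,\,b_jw_j)\qquad(w\in\mathbb R^n).
$$

Goodness of $C$ means that $\sigma\le f$ on $Q$, so $\sigma\le\tilde f$ by Lemma 1. It therefore suffices to show that $a=b$.

Suppose that $a_i<b_i$. For $x\in Q$, raising $a_i$ by $1$ increases $\sigma(x)$ by $1$ if $x_i=1$ and leaves it unchanged otherwise. The resulting smaller box is not good, so some $x\in Q$ with $x_i=1$ has $f(x)<\sigma(x)+1$. By integrality, $f(x)=\sigma(x)$. In the same way, lowering $b_i$ by $1$ gives $y\in Q$ with $y_i=-1$ and $f(y)=\sigma(y)$.

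Choose $p\in C$ attaining the minimum in $\sigma\big(\frac{x+y}{2}\big)$. Then

$$
\langle p,x\rangle+\langle p,y\rangle
=2\sigma\Big(\frac{x+y}2\Big)
\le 2\tilde f\Big(\frac{x+y}2\Big)
\le f(x)+f(y)
=\sigma(x)+\sigma(y).
$$

So $p$ minimizes both $\langle\cdot,x\rangle$ and $\langle\cdot,y\rangle$ over $C$. The first forces $p_i=a_i$ and the second forces $p_i=b_i$, a contradiction. ∎

**Proof of the Theorem.** The definitions of the conjugates give $\Psi^\circ(p)-f^\bullet(p)\le f(x)-\Psi(x)$ for all $p$ and $x$, so $M\le m$. We use throughout that a finite infimum or supremum of integers is attained.

*Case 1: $m$ is finite.* Translating $f$ and $\Psi$ by the same integer vector changes neither $m$ nor $M$. Adding an integer constant to $f$ or to some $\psi_i$ changes $m$ and $M$ equally. So we may assume that $m$ is attained at $0$ and that $f(0)=\psi_1(0)=\dots=\psi_n(0)=0$. Then $m=0$ and $\Psi\le f$.

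Since $\psi_i(1)+\psi_i(-1)\le0$, the set

$$
B=\{p\in\mathbb Z^n:\ \psi_i(1)\le p_i\le-\psi_i(-1)\ \text{ for all } i\}
$$

is a box. It is good, because for each $x\in Q$ we have

$$
\inf_{p\in B}\langle p,x\rangle=\sum_{i:\,x_i=1}\psi_i(1)+\sum_{i:\,x_i=-1}\psi_i(-1)=\Psi(x)\le f(x),
$$

and this infimum is either attained or $-\infty$.

Let $p\in B$ be given by Lemma 2. For integers $t\ge1$, concavity gives $\psi_i(t)\le t\psi_i(1)\le tp_i$ and $\psi_i(-t)\le t\psi_i(-1)\le -tp_i$. Therefore

$$
\Psi(x)\le\langle p,x\rangle\le f(x)\qquad(x\in\mathbb Z^n),
$$

with equality at $x=0$. Thus $\Psi^\circ(p)=f^\bullet(p)=0$, and $M=m$.

*Case 2: $M$ is finite.* Since $m\ge M$, Case 1 applies once we find a point of $\operatorname{dom}f\cap\operatorname{dom}\Psi$. Let $q$ attain $M$, and define

$$
d(x)=\sum_{i=1}^n\operatorname{dist}(x_i,\operatorname{dom}\psi_i),\qquad
\Theta(x)=\langle q,x\rangle-\Psi^\circ(q)-d(x).
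$$

The function $\Theta:\mathbb Z^n\to\mathbb Z$ is separable concave. As $d$ vanishes on $\operatorname{dom}\Psi$, the definition of $\Psi^\circ(q)$ gives $\Theta\ge\Psi$, and hence $\Theta^\circ\le\Psi^\circ$. The definition of $f^\bullet(q)$ gives

$$
f(x)-\Theta(x)\ \ge\ \Psi^\circ(q)-f^\bullet(q)+d(x)\ =\ M+d(x).
$$

So $f-\Theta$ is bounded below, and it is finite on the nonempty set $\operatorname{dom}f$. Case 1, applied to $f$ and $\Theta$, gives $x\in\operatorname{dom}f$ and $p\in\mathbb Z^n$ with

$$
M+d(x)\le f(x)-\Theta(x)=\Theta^\circ(p)-f^\bullet(p)\le\Psi^\circ(p)-f^\bullet(p)\le M.
$$

Hence $d(x)=0$, that is, $x\in\operatorname{dom}\Psi$. ∎

## 3. Two by-products

This section is not needed for the Theorem. It shows that the main technical theorem of [4] and the biconjugacy theorem of [3] also follow in a few lines. Let $f:\mathbb Z^n\to\mathbb Z\cup\{+\infty\}$ be integrally convex with nonempty domain. For $u\in\operatorname{dom}f$ put

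$$
\partial f(u)=\{q\in\mathbb R^n:\ \langle q,x-u\rangle\le f(x)-f(u)\ \text{ for all } x\in\mathbb Z^n\}.
$$

**Corollary 3** ([4, Theorem 1.2]). *Let $u\in\operatorname{dom}f$, $\alpha\in(\mathbb Z\cup\{-\infty\})^n$ and $\beta\in(\mathbb Z\cup\{+\infty\})^n$. Suppose that $P=\{q\in\partial f(u):\alpha\le q\le\beta\}$ is nonempty. Then $P$ is a polyhedron containing an integer vector. If $P$ is bounded, it has an integral vertex.*

*Proof.* We may assume that $u=0$ and $f(0)=0$. By Lemma 1 with linear $\sigma$, the finitely many inequalities $\langle q,x\rangle\le f(x)$ for $x\in Q$ define $\partial f(0)$. So $P$ is a polyhedron.

Take any $q\in P$ and any index $i$, and consider the box

$$
C=\{p\in N(q):\ p_i=\lceil q_i\rceil\}.
$$

All its points lie between $\alpha$ and $\beta$. Given $x\in Q$, define $p\in C$ by rounding each $q_j$ with $j\ne i$ down if $x_j=1$ and up otherwise. Then $\langle p,x\rangle<\langle q,x\rangle+1\le f(x)+1$, so $\langle p,x\rangle\le f(x)$ by integrality. Thus $C$ is good, and by Lemma 2 it contains an integer point of $P$.

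If $P$ is bounded, let $q$ be its lexicographically largest point, which is a vertex. If $q$ is not integral, let $i$ be the first index with $q_i\notin\mathbb Z$. Every point of $C$ is then lexicographically larger than $q$. This contradicts $C\cap P\neq\emptyset$. ∎

**Corollary 4** ([3]). *$f^{\bullet\bullet}=f$ on $\mathbb Z^n$.*

*Proof.* Fix $u\in\mathbb Z^n$, and let $\Psi$ be $0$ at $u$ and $-\infty$ elsewhere. Then $\Psi^\circ(p)=\langle p,u\rangle$, so $m=f(u)$ and $M=f^{\bullet\bullet}(u)$. By the Theorem, these agree whenever either is finite.

Taking $u\in\operatorname{dom}f$ shows that $f^\bullet$ is finite somewhere, so $f^{\bullet\bullet}$ never equals $-\infty$. Hence, if neither $f(u)$ nor $f^{\bullet\bullet}(u)$ is finite, both equal $+\infty$. ∎

## References

Section and theorem numbers for [2] and [4] refer to the arXiv versions.

[1] P. Favati and F. Tardella, Convexity in nonlinear integer programming, *Ricerca Operativa* 53 (1990), 3–44.

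[2] A. Frank and K. Murota, A discrete convex min-max formula for box-TDI polyhedra, *Mathematics of Operations Research* 47 (2022). arXiv:2007.03507.

[3] K. Murota and A. Tamura, Integrality of subgradients and biconjugates of integrally convex functions, *Optimization Letters* 14 (2020), 195–208. arXiv:1806.00992.

[4] K. Murota and A. Tamura, Discrete Fenchel duality for a pair of integrally convex and separable convex functions, *Japan Journal of Industrial and Applied Mathematics* 39 (2022). arXiv:2108.10502.

[5] K. Murota and A. Tamura, Recent progress on integrally convex functions, *Japan Journal of Industrial and Applied Mathematics* 40 (2023), 1445–1499. arXiv:2211.10912.

[6] S. Simons, *From Hahn–Banach to Monotonicity*, 2nd ed., Lecture Notes in Mathematics 1693, Springer, 2008.
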